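\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divi}{div}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\title[Quasi-equivalence of heights]{Quasi-equivalence of heights on a
  plane curve in terms of its normalized height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let~$P$ be an irreducible polynomial in two variables with algebraic
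  coefficients and partial degrees~$p$ and~$q$. By a theorem of
  N\'eron, $h(x)/q$ and $h(y)/p$ agree on the curve $P=0$ up to an
  error of the order of the square root of their maximum. We show that
  the constant in this estimate is at most an absolute multiple of the
  square root of the normalized height of the curve, with no other
  dependence on~$P$, and that a further factor~$\sqrt{pq}$ is saved at
  points of large degree. We deduce a height bound for points with
  multiplicatively dependent coordinates that is linear in the degree
  and in the normalized height.
\end{abstract}

\keywords{Heights, plane curves, Mahler measure, multiplicative dependence}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $P\in\Qbar[X,Y]$ be an irreducible polynomial with partial degrees
$p=\deg_XP\geq1$ and $q=\deg_YP\geq1$. On the curve $P=0$, the
coordinates~$X$ and~$Y$ are functions of degrees~$q$ and~$p$. Given an
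algebraic point $(x,y)$ of this curve, it is therefore natural to
compare the two quantities
\[
  \xi=\frac{h(x)}{q}\qquad\text{and}\qquad \eta=\frac{h(y)}{p},
\]
where~$h$ is the absolute logarithmic Weil height. We write
$t=\max\{\xi,\eta\}$.

The comparison is immediate when~$P$ is a \emph{binomial}, that is, a
scalar multiple of $X^p-aY^q$ or of $X^pY^q-a$ with $a\neq0$. In that
case
\begin{equation}
  \label{eq:binomial}
  \abs{\xi-\eta}\leq \frac{h(a)}{pq}.
\end{equation}
For a general curve the difference is unbounded, but
N\'eron~\cite{Ner} proved that it is at most
$c(P)\max\{1,t\}^{1/2}$. This is known as the \emph{quasi-equivalence
  of heights}. Explicit values of~$c(P)$ were found by
Abouzaid~\cite{Abo} and by Habegger~\cite{HabT,Hab}, with applications
to effective diophantine results such as Runge's theorem. The best
estimate known to us is that of~\cite{Hab}. It has the form
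\begin{equation}
  \label{eq:habegger}
  \abs{\xi-\eta}\ll
  \bigl(h_1(P)+\min\{p,q\}+\log(2pq)\bigr)^{1/2}\,t^{1/2},
\end{equation}
where $h_1(P)$ is the projective height of the coefficients of~$P$.
Here and below, the constants implied by~$\ll$ and~$\gg$ are absolute.

The first factor in~\eqref{eq:habegger} grows with the degrees even if
the coefficients of~$P$ are small and few in number. Nor does it
vanish on torsion translates of subtori, where $\xi=\eta$. The
intrinsic measure of the size of a curve in~$\Gm^2$ is its
\emph{normalized height}~$m(P)$, see~\cite{DP} and
Definition~\ref{def:heights}. If~$P$ has coprime integer coefficients,
then~$m(P)$ is its logarithmic Mahler measure. We always have
$m(P)\leq h_1(P)$, and $m(P)=h(a)$ for the binomials above. This leads
to the following problem, which we believe goes back to~\cite{Hab}:
does~\eqref{eq:habegger} remain true with~$m(P)$ alone inside the
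parentheses?

\subsection{Quasi-equivalence.}
We show that the answer is yes, and that more is true when the point
has many conjugates. Throughout the paper, $K$ is a number field
containing the coefficients of~$P$, and
\[
  m=m(P),\qquad \mu=\frac{m}{pq},\qquad N=[K(x,y):K].
\]

\newcommand{\mainstatement}{There exists an absolute, effectively
  computable constant~$C$ with the following property. Let
  $P\in K[X,Y]$ be irreducible over~$\Qbar$, with partial degrees
  $p,q\geq1$. Let $(x,y)\in\Qbar^2$ be a zero of~$P$, and put
  $\nu=\min\{pq,\sqrt N\}$. Then
  \[
    \abs{\frac{h(x)}q-\frac{h(y)}p}\leq
    C\,\Bigl(\frac{m(P)}{\nu}\Bigr)^{1/2}
    \max\Bigl\{\frac{h(x)}q,\frac{h(y)}p\Bigr\}^{1/2}.
  \]
  In particular $\abs{\xi-\eta}\leq C\sqrt{mt}$ at every point of the
  curve.}

\begin{thm}
  \label{thm:main}
  \mainstatement
\end{thm}

For instance, among polynomials with a bounded number of terms and
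bounded integer coefficients, N\'eron's constant is bounded
independently of the degrees. The saving $\nu=pq$ at points of large
degree cannot be improved: if $P=X^p-aY^q$ with $p,q$ coprime and~$x$
is a root of unity of large order, then~$N$ is large and
$\abs{\xi-\eta}=t=\mu$.

Theorem~\ref{thm:main} is derived from a fully explicit inequality. Put
\[
  \kappa(P)=h_1(P)+\min\{p,q\}+\log\max\{p,q\}+2,
\]
and for $0<\theta\leq1$ put
\begin{equation}
  \label{eq:Z}
  Z=p\,h(x)+q\,h(y)+\kappa(P)+\log(1/\theta).
\end{equation}

\newcommand{\explicitstatement}{Let~$P$ and $(x,y)$ be as in
  Theorem~\ref{thm:main}. For every $0<\theta\leq1$, we have
  \[
    \abs{\xi-\eta}\leq\theta+\mu+
    2\sqrt{\mu\Bigl(\min\{\xi,\eta\}+\theta+\frac{2Z}{N}\Bigr)}.
  \]}

\begin{thm}
  \label{thm:explicit}
  \explicitstatement
\end{thm}

Taking $\theta=1/N$, we see that along any sequence of distinct points
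of bounded height on a fixed curve,
\[
  \limsup\,\bigl|\sqrt\xi-\sqrt\eta\,\bigr|\leq\sqrt\mu .
\]
Equality holds in the binomial example above.

The outline of the proof is Habegger's~\cite{Hab}: Siegel's lemma
provides a congruence $AY^n\equiv B\pmod P$ with~$A$ and~$B$ of small
height, and one then removes the common zero that~$A$ and~$B$ may have
at~$(x,y)$. We add three ingredients. First, we estimate the height of
the linear system with Szeg\H{o}'s limit theorem, which brings in~$m$
in place of~$h_1(P)$. Second, we remove the common zero by a
Weierstrass division with norm estimates. This applies to singular
points as well, and its cost is shared among the~$N$ conjugates of the
point. Third, we show that irreducibility forces $h_1(P)\ll pq\,m$
unless~$P$ is a binomial. For this we adapt an idea of
Mignotte~\cite{Mig} to two variables, and we use the lower bound of
Amoroso and David~\cite{AD}.

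\subsection{Multiplicatively dependent points.}
Assume that~$P$ is not a binomial. Bombieri, Masser and
Zannier~\cite{BMZ} proved that the points of the curve whose
coordinates are multiplicatively dependent have bounded height.
Explicit bounds, polynomial in the degree, are given in~\cite{HabT}.
Theorem~\ref{thm:main} yields a linear one.

\newcommand{\corstatement}{Let~$P$ be as in Theorem~\ref{thm:main}.
  Assume that~$P$ is not a binomial, and let $S\geq1/2$ be the area of
  its Newton polygon. Let $(x,y)$ be a zero of~$P$ whose coordinates
  are nonzero and multiplicatively dependent. Then
  \[
    \max\Bigl\{\frac{h(x)}q,\frac{h(y)}p\Bigr\}\leq
    \frac{28\,C^2\,m(P)}{\min\{S,\sqrt N\}}.
  \]
  In particular $h(x)\ll q\,m(P)$ and $h(y)\ll p\,m(P)$.}

\begin{cor}
  \label{cor:main}
  \corstatement
\end{cor}

By Northcott's theorem, all but finitely many of these points thus
satisfy $p\,h(x)+q\,h(y)\ll(pq/S)\,m$. When~$S$ is comparable to~$pq$,
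this is the right order of magnitude: by Zhang's inequality on
successive minima~\cite{Zha}, for each $\eps>0$ only finitely many
points of the curve have $p\,h(x)+q\,h(y)\leq m/2-\eps$.

We have not computed~$C$, and we do not know the optimal dependence
on~$N$ in Theorem~\ref{thm:main} in the range $N<(pq)^2$.

\subsection*{Organization of the paper.}
Section~\ref{sec:heights} collects the facts on heights that we need.
In Section~\ref{sec:compare}, we compare~$h_1(P)$ with~$m(P)$. The
auxiliary congruence is constructed in Section~\ref{sec:aux}, and
Section~\ref{sec:local} explains how to evaluate it at a common zero.
The two theorems and the corollary are proved in
Section~\ref{sec:proof}.

\section{Heights of polynomials and subspaces}
\label{sec:heights}

Let~$L$ be a number field. For each place~$v$ of~$L$, let
$\abs{\cdot}_v$ be the absolute value extending the usual or the
$\ell$-adic one on~$\Q$, and let $n_v=[L_v:\Q_v]/[L:\Q]$. The weights
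of the archimedean places add up to~$1$. The product formula reads
$\sum_vn_v\log\abs a_v=0$ for $a\in L^\times$, and
$h(a)=\sum_vn_v\log\max\{1,\abs a_v\}$. When we work at an archimedean
place, we view~$L$ inside~$\C$ accordingly. Integrals are taken over
the unit circle or the unit torus, for the Haar probability measure.

\begin{defn}
  \label{def:heights}
  Let~$F$ be a nonzero polynomial over~$L$.
  \begin{enumerate}
  \item We let $\abs F_v$ be the maximum of the absolute values of the
    coefficients of~$F$ if~$v$ is finite, and their sum if~$v$ is
    archimedean. We put $h_1(F)=\sum_vn_v\log\abs F_v$. The same
    notation applies to vectors, and $h_1(A,B)$ refers to the vector
    of all the coefficients of two polynomials~$A$ and~$B$.
  \item We put $M_v(F)=\abs F_v$ if~$v$ is finite, and
    $M_v(F)=\exp\int\log\abs F$ if~$v$ is archimedean. The normalized
    height of~$F$ is
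    \[
      m(F)=\sum_vn_v\log M_v(F).
    \]
  \end{enumerate}
\end{defn}

These heights depend neither on~$L$ nor on the scaling of~$F$. We will
use the following standard properties; see~\cite[Ch.~1]{BG}. We have
$0\leq m(F)\leq h_1(F)$. If~$F$ is univariate, then~$m(F)$ is the sum
of the heights of its roots. The normalized height is unchanged by
multiplication by a monomial and by invertible monomial changes of
variables. If~$F$ has partial degrees at most~$a$ and~$b$, and~$v$ is
archimedean, then
\begin{equation}
  \label{eq:mahler}
  \abs F_v\leq2^{a+b}M_v(F).
\end{equation}

It is convenient to approximate~$m$ by integrals of continuous
functions. For $\eps>0$, we put
\[
  m_\eps=\sum_{v\nmid\infty}n_v\log\abs P_v
  +\sum_{v\mid\infty}\frac{n_v}2\int\log\bigl(\eps+\abs P^2\bigr),
\]
where the last integrand involves the values of~$P$ on the torus. By
monotone convergence, $m_\eps$ decreases to~$m$ as $\eps\to0$.

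Let $W\subset L^n$ be a subspace with basis $w_1,\dots,w_s$. Its
height is
\[
  h(W)=\sum_vn_v\log\norm{w_1\wedge\dots\wedge w_s}_v,
\]
with the maximum norm at finite places and the Hermitian norm at
archimedean ones. A subspace and its annihilator have the same height,
and $h(W)\leq\sum_ih(Lw_i)$ by Hadamard's inequality
\cite[\S2.8]{BG}. Finally, we need Siegel's lemma in the form given by
Bombieri and Vaaler \cite{BV}, \cite[\S2.9]{BG}: a subspace
$W\subset K^n$ of dimension $s\geq1$ contains a nonzero vector~$w$ with
\begin{equation}
  \label{eq:siegel}
  h_1(w)\leq\frac{h(W)}s+\log n+c_K,
\end{equation}
where~$c_K$ depends only on~$K$.

\section{The height of an irreducible equation}
\label{sec:compare}

Inequality~\eqref{eq:mahler} gives $h_1(P)\leq m+(p+q)\log2$. This is
too weak for us when one degree is much larger than the other. In this
section we obtain a better bound from the fact that the curve carries
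many small points. The following lemma is an easy case of Zhang's
theorem~\cite{Zha}.

\begin{lem}
  \label{lem:small}
  For every $m'>m$, the curve $P=0$ contains infinitely many points
  $(\zeta,y)$ such that~$\zeta$ is a root of unity and
  $h(y)\leq m'/q$.
\end{lem}

\begin{proof}
  Choose $\eps>0$ with $m_\eps<m'$. Let~$\ell$ be a large prime, and
  let~$\zeta$ run through the primitive $\ell$-th roots of unity. Each
  polynomial $P_\zeta=P(\zeta,Y)$ has degree~$q$. At a finite place we
  have $M_v(P_\zeta)\leq\abs P_v$. At an archimedean place we have
  \[
    \log M_v(P_\zeta)\leq\frac12\int
    \log\bigl(\eps+\abs{P(\zeta,w)}^2\bigr)\,dw,
  \]
  and the right hand side is a continuous function of~$\zeta$ on the
  unit circle. Hence the average of $m(P_\zeta)$ over~$\zeta$ is at
  most $m_\eps+o(1)$ as $\ell\to\infty$. For large~$\ell$, some
  $P_\zeta$ thus satisfies $m(P_\zeta)\leq m'$, and one of its~$q$
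  roots has height at most~$m'/q$.
\end{proof}

Amoroso and David~\cite{AD} proved the following theorem, of which an
explicit version appears in~\cite{AV}. There exist absolute effective
constants $c,c'>0$ such that an irreducible curve of degree~$d$
in~$\Gm^2$, which is not a translate of a subtorus, has only finitely
many points with
\[
  h(x)+h(y)\leq c\,d^{-1}(\log2d)^{-c'}.
\]

\begin{cor}
  \label{cor:lower}
  If $p\geq q$ and~$P$ is not a binomial, then
  $m\gg(\log2p)^{-c'}$.
\end{cor}

\begin{proof}
  The curve has degree at most~$2p$ and is not a translate of a
  subtorus. By Lemma~\ref{lem:small} with the variables exchanged, for
  every $m'>m$ it has infinitely many points with
  $h(x)+h(y)\leq m'/p$. All but finitely many of them lie in~$\Gm^2$.
\end{proof}

Next, we check that multiplication by a polynomial of small degree
cannot shrink the coefficients too much. We write $\norm\cdot_1$ for
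the sum of the absolute values of the coefficients of a complex
polynomial, and~$M$ for its Mahler measure.

\begin{lem}
  \label{lem:product}
  Let $F,Q\in\C[X,Y]$ have partial degrees at most $(p,q)$ and $(g,q)$
  respectively. Then
  \[
    \norm F_1\norm Q_1\leq(p+1)\,2^{g+2q}\,(p+g)^g\,\norm{FQ}_1 .
  \]
\end{lem}

\begin{proof}
  We can assume that $FQ\neq0$. Let $d=p+g$. Suppose that
  $G=(X-a)G_1$ is univariate of degree at most~$d$. Dividing by
  decreasing powers if $\abs a\leq1$, and by increasing powers
  otherwise, we see that each coefficient of $\max\{1,\abs a\}G_1$ is
  at most $\norm G_1$ in absolute value. Hence
  $\max\{1,\abs a\}\norm{G_1}_1\leq d\norm G_1$.

  Let $\abs w=1$. Applying this to the roots of $Q(X,w)$ one after the
  other, we get
  \[
    \norm{F(X,w)}_1\,M\bigl(Q(X,w)\bigr)\leq d^g\norm{FQ}_1 .
  \]
  Write $F=\sum_iF_i(Y)X^i$. We bound $\norm{F(X,w)}_1$ from below by
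  $\abs{F_i(w)}$, take logarithms, and integrate over~$w$. This gives
  $M(F_i)M(Q)\leq d^g\norm{FQ}_1$. It remains to
  apply~\eqref{eq:mahler} to~$F_i$ and~$Q$, and to sum over~$i$.
\end{proof}

\begin{prop}
  \label{prop:compare}
  If $p\geq q$, then $h_1(P)\ll\sqrt p\,(m+\log2p)+q$.
\end{prop}

\begin{proof}
  Let $g=\lceil\sqrt p\,\rceil$. Let~$E$ be the space of polynomials
  over~$\Qbar$ of partial degrees at most $(p+g,2q)$, and let
  $W\subset E$ be the subspace of multiples of~$P$. Their dimensions
  are
  \[
    n_0=(p+g+1)(2q+1)\qquad\text{and}\qquad r=(g+1)(q+1).
  \]
  We have $n_0/r\leq4\sqrt p$ and $\log n_0\ll\log2p$. We estimate
  $h(W)$ in two ways.

  Let $m'>m$. Since~$P$ is irreducible, an element of~$E$ lies in~$W$
  if and only if it vanishes at all the points given by
  Lemma~\ref{lem:small}. So the annihilator of~$W$ has a basis made of
  evaluations at such points. Each of them spans a line of height at
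  most $2q\,h(y)+\frac12\log n_0\leq2m'+\frac12\log n_0$. Letting~$m'$
  tend to~$m$, we obtain
  \[
    h(W)\leq n_0\bigl(2m+\tfrac12\log n_0\bigr).
  \]

  On the other hand, $W$ has the basis $X^iY^jP$, with $0\leq i\leq g$
  and $0\leq j\leq q$. At a finite place, the exterior product of this
  basis has norm $\abs P_v^r$ by Gauss's lemma. At an archimedean
  place, its norm is at least the $r$-th power of the least singular
  value of the map $Q\mapsto PQ$. By Lemma~\ref{lem:product}, this
  singular value is at least $\abs P_v/\Gamma$, where
  \[
    \Gamma=\sqrt{n_0}\,(p+1)\,2^{g+2q}\,(p+g)^g .
  \]
  Therefore $h(W)\geq r\,(h_1(P)-\log\Gamma)$. The result follows,
  since $\log\Gamma\ll\sqrt p\log2p+q$.
\end{proof}

\section{An auxiliary congruence}
\label{sec:aux}

In this section we express~$Y^n$, as a function on the curve, as a
quotient of two polynomials of small degree and height. The linear
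system to be solved is a truncated convolution, so we begin by
recalling a simple form of Szeg\H{o}'s limit theorem.

\begin{lem}
  \label{lem:szego}
  Let $F=\sum_{a\in\Z^2}F_aX^{a_1}Y^{a_2}$ be a complex polynomial.
  For a rectangle $\Omega\subset\Z^2$, let~$T_\Omega$ be the matrix
  with entries
  \[
    \sum_{e\in\Z^2}F_{a-e}\overline{F_{b-e}}\qquad(a,b\in\Omega).
  \]
  Fix $\eps>0$. As both sides of~$\Omega$ tend to infinity, we have
  \[
    \frac1{\#\Omega}\log\det(\eps+T_\Omega)\longrightarrow
    \int\log\bigl(\eps+\abs F^2\bigr).
  \]
\end{lem}

\begin{proof}
  The matrix~$T_\Omega$ is the Toeplitz matrix of the function
  $\abs F^2$ on the torus, so its eigenvalues lie in
  $[0,\sup\abs F^2]$. For fixed~$k$, the diagonal entries of
  $T_\Omega^k$ equal $\int\abs F^{2k}$, except within a bounded
  distance of the boundary of~$\Omega$. Hence
  $\tr(T_\Omega^k)/\#\Omega\to\int\abs F^{2k}$. We conclude by
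  approximating $z\mapsto\log(\eps+z)$ uniformly by polynomials.
\end{proof}

\begin{prop}
  \label{prop:aux}
  Fix a real number $\lambda>p/q$. For each large integer~$n$, put
  $D=\lceil\lambda n\rceil$. There exist $A,B\in K[X,Y]$, of degree
  less than $D+p$ in~$X$ and less than~$q$ in~$Y$, such that
  \[
    B\equiv AY^n\pmod P,\qquad P\nmid A,
  \]
  and, as $n\to\infty$,
  \[
    h_1(A,B)\leq\frac{\lambda m}{q\lambda-p}\,n+o(n).
  \]
\end{prop}

\begin{proof}
  Consider the polynomials $Q\in K[X,Y]$ with $\deg_XQ<D$ and
  $\deg_YQ<n$. Let~$W$ be the subspace of those~$Q$ for which~$PQ$ has
  no monomial with exponent in the rectangle
  \[
    \Omega=\{(i,j)\colon0\leq i<D+p,\ q\leq j<n\}.
  \]
  If $Q\in W$ is nonzero, then $PQ=AY^n-B$, where~$A$ and~$B$ have the
  required degrees and are not both zero. If~$A$ were zero, then~$P$
  would divide the nonzero polynomial~$B$, whose degree in~$Y$ is less
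  than~$q$. So $A\neq0$, and $P\nmid A$ for the same reason of degree.
  Moreover
  \[
    h_1(A,B)=h_1(PQ)\leq h_1(P)+h_1(Q).
  \]
  It remains to find $Q\in W$ of small height.

  The space~$W$ is the kernel of a matrix~$\Lambda$ with~$Dn$ columns
  and with rows indexed by~$\Omega$, whose entries are the
  coefficients~$P_{a-e}$ of~$P$. Let~$r$ be its rank, and let
  $r'=\#\Omega-r$. Then
  \begin{equation}
    \label{eq:dim}
    \dim W=qD-pn+pq+r'\geq(q\lambda-p)n+r'.
  \end{equation}
  Let~$\Lambda_0$ be a submatrix formed by~$r$ independent rows. We
  compute $h(W)$ from the exterior product of these rows.

  At a finite place, the maximal minors of~$\Lambda_0$ are bounded by
  $\abs P_v^r$. At an archimedean place, the squared norm of the
  exterior product is $\det(\Lambda_0\Lambda_0^*)$. This is a
  principal minor of order~$r$ of the positive semidefinite matrix
  $\Lambda\Lambda^*$. It is therefore at most the sum of all such
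  minors, which is the product of the nonzero eigenvalues of
  $\Lambda\Lambda^*$. Furthermore $T_\Omega-\Lambda\Lambda^*$ is
  positive semidefinite, where~$T_\Omega$ is the matrix of
  Lemma~\ref{lem:szego} for $F=P$, because~$T_\Omega$ is obtained by
  adding further columns to~$\Lambda$. So for each $\eps>0$,
  \[
    \det(\Lambda_0\Lambda_0^*)\leq\eps^{-r'}\det(\eps+\Lambda\Lambda^*)
    \leq\eps^{-r'}\det(\eps+T_\Omega).
  \]
  We sum over all places and use $\#\Omega=\lambda n^2+O(n)$. For
  fixed~$\eps$, Lemma~\ref{lem:szego} gives
  \[
    h(W)\leq\lambda m_\eps n^2+o(n^2)+O(r'),
  \]
  where the error terms depend on $P$, $\lambda$ and~$\eps$.
  By~\eqref{eq:siegel} and~\eqref{eq:dim}, there is a nonzero
  $Q\in W$, chosen independently of~$\eps$, such that
  \[
    \limsup_{n\to\infty}\frac{h_1(Q)}n\leq
    \frac{\lambda m_\eps}{q\lambda-p}.
  \]
  We conclude by letting~$\eps$ tend to~$0$.
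\end{proof}

For a polynomial~$A$ not divisible by~$P$, let
\[
  I(A)=\dim\Qbar[[X-x,Y-y]]/(P,A)
\]
be its intersection multiplicity with the curve at $(x,y)$. It is also
the sum of the orders of vanishing of~$A$ at the points above $(x,y)$
on the smooth projective model of the curve~\cite[Ch.~7]{Ful}.

\begin{lem}
  \label{lem:zeros}
  The polynomial~$A$ of Proposition~\ref{prop:aux} satisfies
  \[
    N\cdot I(A)\leq qD-pn+2pq.
  \]
\end{lem}

\begin{proof}
  On the smooth projective model, let $(X)_\infty$ and $(Y)_\infty$ be
  the polar divisors of the coordinates. They have degrees~$q$
  and~$p$. The polar divisors of~$A$ and~$B$ are bounded by
  $(D+p)(X)_\infty+q(Y)_\infty$. We claim that the divisor
  \[
    \divi(A)+(D+p)(X)_\infty+(q-n)(Y)_\infty
  \]
  is effective. Away from the poles of~$Y$, this follows from the
  bound on the poles of~$A$. At a pole of~$Y$, it follows from the
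  bound on the poles of~$B$, since $A=B/Y^n$ on the curve.

  This divisor has degree $qD-pn+2pq$, and it coincides with
  $\divi(A)$ above the affine plane. As~$A$ and~$P$ are defined
  over~$K$, each of the~$N$ conjugates of $(x,y)$ over~$K$ contributes
  $I(A)$ to its degree.
\end{proof}

\section{The height of a quotient at a common zero}
\label{sec:local}

If $A(x,y)\neq0$, the congruence $B\equiv AY^n$ bounds the height
of~$y^n$ at once. In general, we replace the values of~$A$ and~$B$ by
suitable leading coefficients. The cost is proportional to~$I(A)$,
whether or not the point is singular.

Let~$L$ be a number field containing $K$, $x$ and~$y$. Put $U=X-x$ and
$V=Y-y$. The polynomial $P(x,Y)$ is nonzero, because~$P$ is
irreducible and $q\geq1$. So we can write
\[
  P(x,y+V)=cV^k+O(V^{k+1}),\qquad c\in L^\times,\quad1\leq k\leq q.
\]
By the Weierstrass division theorem, each $G\in L[[U,V]]$ is congruent
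modulo~$P$ to a unique $R(G)\in L[[U]][V]$ of degree less than~$k$
in~$V$. The map~$R$ is $L[[U]]$-linear, and the same description holds
over any extension of~$L$. Modulo~$U$, the map~$R$ is truncation
modulo~$V^k$.

Given a place~$v$ and radii $\rho,\sigma>0$, we define the norm
$\norm G$ of $G=\sum G_{ij}U^iV^j$ as the sum of the numbers
$\abs{G_{ij}}_v\rho^i\sigma^j$ if~$v$ is archimedean, and as their
supremum if~$v$ is finite. These norms are submultiplicative.

\begin{lem}
  \label{lem:division}
  Assume that $\norm{P-cV^k}\leq\gamma\abs c_v\sigma^k$, where
  $\gamma\leq1/2$ if~$v$ is archimedean and $\gamma<1$ if~$v$ is
  finite. Then every polynomial~$G$ satisfies
  $\norm{R(G)}\leq2\norm G$ in the first case, and
  $\norm{R(G)}\leq\norm G$ in the second.
\end{lem}

\begin{proof}
  Put $G_0=G$. Given~$G_i$, write $G_i=V^kH_i+R_i$ with
  $\deg_VR_i<k$, and put $G_{i+1}=(V^k-P/c)H_i$. Then
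  \[
    \norm{R_i}\leq\norm{G_i},\qquad
    \norm{H_i}\leq\sigma^{-k}\norm{G_i},\qquad
    \norm{G_{i+1}}\leq\gamma\norm{G_i}.
  \]
  The series $\sum H_i$ and $\sum R_i$ therefore converge, and
  $G=(P/c)\sum H_i+\sum R_i$ in $L_v[[U,V]]$. By uniqueness,
  $R(G)=\sum R_i$.
\end{proof}

\begin{prop}
  \label{prop:local}
  Let $0<\theta\leq1$, and let~$Z$ be as in~\eqref{eq:Z}. Let
  $A,B,F\in K[X,Y]$ be such that $B\equiv FA\pmod P$ and $P\nmid A$.
  Assume that~$A$ and~$B$ have degree at most~$a$ in~$X$ and at
  most~$b$ in~$Y$. Then
  \begin{align*}
    h\bigl(F(x,y)\bigr)\leq{}&h_1(A,B)+a\,h(x)+b\,h(y)+(a+b)\theta\\
    &+\bigl(2I(A)+\min\{p,q\}\bigr)Z+\log2 .
  \end{align*}
\end{prop}

\begin{proof}
  The statement is symmetric in the two variables, so we can assume
  that $q\leq p$.

  We first define the leading coefficients. Since $I(A)$ is finite, we
  have $R(A)\neq0$. Write $R(A)=U^{i_0}A_1$ with $A_1(0,V)\neq0$, and
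  let $\alpha V^{j_0}$ be the lowest nonzero term of $A_1(0,V)$. Then
  $j_0<k$. The ideal $(P,A)$ is contained in $(P,U^{i_0})$, which has
  codimension~$ki_0$. Hence
  \begin{equation}
    \label{eq:i0}
    ki_0\leq I(A).
  \end{equation}
  We have $R(B)=U^{i_0}R(FA_1)$. Reducing $R(FA_1)$ modulo~$U$, we see
  that the coefficient of $U^{i_0}V^{j_0}$ in $R(B)$ is
  $F(x,y)\,\alpha$.

  Next we choose the radii. For each place~$v$, put
  $x_v=\max\{1,\abs x_v\}$ and $y_v=\max\{1,\abs y_v\}$. If~$v$ is
  finite, put
  \[
    \rho_v^0=x_v,\qquad\beta_v=\abs P_vx_v^py_v^q,\qquad
    s_v=\frac{\abs c_vy_v^k}{\beta_v}.
  \]
  If~$v$ is archimedean, put
  \[
    \rho_v^0=\frac{x_v}p,\qquad
    \beta_v=\exp(1)\,2^q\abs P_vx_v^py_v^q,\qquad
    s_v=\frac\theta2\cdot\frac{\abs c_vy_v^k}{\beta_v}.
  \]
  In both cases, the norm of~$P$ for the radii $(\rho_v^0,y_v)$ is at
  most~$\beta_v$. In particular $\abs c_vy_v^k\leq\beta_v$, so
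  $s_v\leq1$ at finite places and $s_v\leq\theta/2$ at archimedean
  ones. From now on we use the radii
  \[
    \rho_v=s_v^{k+1}\rho_v^0,\qquad\sigma_v=s_vy_v .
  \]
  Every monomial of $P-cV^k$ is divisible by~$U$ or by~$V^{k+1}$.
  Therefore
  \[
    \norm{P-cV^k}\leq s_v^{k+1}\beta_v=
    \begin{cases}
      \abs c_v\sigma_v^k&\text{if $v$ is finite,}\\
      \frac\theta2\abs c_v\sigma_v^k&\text{if $v$ is archimedean.}
    \end{cases}
  \]
  So Lemma~\ref{lem:division} applies at archimedean places. At a
  finite place it applies after replacing~$s_v$ by any smaller
  positive number, and the resulting bounds on the coefficients of
  $R(A)$ and $R(B)$ pass to the limit.

  At a finite place we have $\norm X\leq x_v$ and $\norm Y\leq y_v$.
  At an archimedean place the same bounds hold with an additional
  factor $1+\theta$. Looking at the coefficients of $U^{i_0}V^{j_0}$
  in $R(A)$ and $R(B)$, we find
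  \[
    \max\{\abs\alpha_v,\abs{F(x,y)\alpha}_v\}\leq
    \abs{(A,B)}_v\,x_v^a\,y_v^b\,\rho_v^{-i_0}\sigma_v^{-j_0}
  \]
  at finite places, and the same inequality with an additional factor
  $2\exp((a+b)\theta)$ at archimedean places. We take logarithms and
  sum with the weights~$n_v$. By the product formula for~$\alpha$, the
  left hand side gives $h(F(x,y))$.

  It remains to estimate the contribution of the radii. By the product
  formula for~$c$,
  \begin{align*}
    \sum_vn_v\log\frac1{s_v}
    ={}&h_1(P)+p\,h(x)+(q-k)h(y)\\
       &+1+(q+1)\log2+\log(1/\theta),
  \end{align*}
  which is at most $Z-\log p$. Consequently
  \[
    \sum_vn_v\log\frac1{\rho_v}\leq(k+1)Z\leq2kZ
    \qquad\text{and}\qquad\sum_vn_v\log\frac1{\sigma_v}\leq Z .
  \]
  By~\eqref{eq:i0} and the inequality $j_0<q$, the radii contribute at
  most $(2I(A)+q)Z$.
\end{proof}

\section{Proofs of the main results}
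\label{sec:proof}

We begin with the explicit inequality.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
  By symmetry, we can assume that $\xi\leq\eta$. Let $\delta>0$, and
  put $\lambda=(1+\delta)p/q$, so that $q\lambda-p=\delta p$. For
  large~$n$, let~$A$ and~$B$ be given by Proposition~\ref{prop:aux}.
  By Lemma~\ref{lem:zeros}, we have $I(A)\leq\delta pn/N+O(1)$. We
  apply Proposition~\ref{prop:local} with $F=Y^n$, $a=D+p$ and $b=q$,
  and obtain
  \[
    n\,h(y)\leq\frac{\lambda m}{\delta p}\,n
    +\lambda n\bigl(h(x)+\theta\bigr)+\frac{2\delta pZ}N\,n+o(n).
  \]
  We divide by~$pn$ and let~$n$ tend to infinity. Since
  $\theta/q\leq\theta$, this gives
  \[
    \eta\leq\frac{1+\delta}\delta\,\mu+(1+\delta)(\xi+\theta)
    +\frac{2\delta Z}N,
  \]
  in other words
  \[
    \eta-\xi\leq\theta+\mu+\frac\mu\delta
    +\delta\Bigl(\xi+\theta+\frac{2Z}N\Bigr).
  \]
  The theorem follows by taking the infimum over~$\delta$.
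\end{proof}

We now remove the terms that depend on the degrees. Here is the
statement again.

\begin{thm}
  \mainstatement
\end{thm}

\begin{proof}
  It is enough to prove that
  \begin{equation}
    \label{eq:goal}
    \abs{\xi-\eta}\ll\frac m\nu+\sqrt{\frac{mt}\nu}.
  \end{equation}
  Indeed, the second term dominates if $t\geq m/\nu$, while if
  $t<m/\nu$ we have trivially $\abs{\xi-\eta}\leq t\leq\sqrt{mt/\nu}$.

  If~$P$ is a binomial, then~\eqref{eq:binomial} reads
  $\abs{\xi-\eta}\leq\mu$, and $\mu\leq m/\nu$. So assume that~$P$ is
  not a binomial and, by symmetry, that $p\geq q$. By
  Corollary~\ref{cor:lower}, we have $m>0$ and
  \[
    pq\,m\gg pq\,(\log2p)^{-c'}\gg q\sqrt p\,\log2p .
  \]
  Choose $\theta=\min\{1,\mu\}$. The same corollary gives
  $\log(1/\theta)\ll\log2p$. By Proposition~\ref{prop:compare},
  \[
    \kappa(P)+\log(1/\theta)\ll\sqrt p\,(m+\log2p)+q\ll pq\,m .
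  \]
  Since $p\,h(x)+q\,h(y)\leq2pq\,t$, it follows that
  $Z\ll pq\,(t+m)$. Theorem~\ref{thm:explicit} now yields
  \[
    \abs{\xi-\eta}\ll\mu+\sqrt{\mu t}+\sqrt{\frac{mt}N}
    +\frac m{\sqrt N}.
  \]
  As $\nu\leq pq$ and $\nu\leq\sqrt N\leq N$, this
  implies~\eqref{eq:goal}. All the constants involved are effective.
\end{proof}

The corollary follows by applying the theorem in several systems of
monomial coordinates.

\begin{cor}
  \corstatement
\end{cor}

\begin{proof}
  For $\chi=(i,j)\in\Z^2$, let $\norm\chi$ be the degree of the
  function $X^iY^j$ on the curve. This function is nonconstant for
  $\chi\neq0$, because~$P$ is not a binomial. Hence $\norm\cdot$
  extends to a norm on~$\Q^2$. For $\chi\neq0$, put
  \[
    \tau(\chi)=\frac{h(x^iy^j)}{\norm\chi},
    \qquad\text{and let}\qquad
    H=\frac{4C^2m}{\min\{S,\sqrt N\}}.
  \]
  We will show that $\tau(\chi)\leq7H$ for all $\chi\neq0$. The cases
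  $\chi=(1,0)$ and $\chi=(0,1)$ give the result.

  A basis $(\chi_1,\chi_2)$ of~$\Z^2$ defines new coordinates
  on~$\Gm^2$. In these coordinates, the curve has an irreducible
  equation over~$K$ with partial degrees $\norm{\chi_2}$ and
  $\norm{\chi_1}$. The normalized height, the area~$S$ and the
  degree~$N$ are unchanged, and $\norm{\chi_1}\norm{\chi_2}\geq S$.
  So Theorem~\ref{thm:main} shows that, for every basis,
  \begin{equation}
    \label{eq:basis}
    \tau(\chi_2)\leq\tfrac12\tau(\chi_1)
    \quad\Longrightarrow\quad\tau(\chi_1)\leq H .
  \end{equation}

  The group generated by~$x$ and~$y$ has rank at most~$1$. Therefore
  there is a real linear form~$\omega$ on~$\Z^2$ such that
  $h(x^iy^j)=\abs{\omega(i,j)}$. Let~$\chi_1$ be a shortest nonzero
  vector of~$\Z^2$; it is primitive. If $\omega(\chi_1)\neq0$, we can
  complete~$\chi_1$ to a basis by a vector~$\chi'$ such that
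  $\abs{\omega(\chi')}\leq\frac12\abs{\omega(\chi_1)}$. Since
  $\norm{\chi'}\geq\norm{\chi_1}$, we have
  $\tau(\chi')\leq\frac12\tau(\chi_1)$. By~\eqref{eq:basis} we get
  $\tau(\chi_1)\leq H$, and this also holds if $\omega(\chi_1)=0$.

  Now let~$\chi_2$ be a shortest vector among those that
  complete~$\chi_1$ to a basis. By~\eqref{eq:basis} with the two
  vectors exchanged, we have $\tau(\chi_2)\leq2H$. Let
  $\chi=a\chi_1+b\chi_2$ be nonzero. If $b\neq0$, rounding $a/b$ to
  the nearest integer gives
  \[
    \norm\chi\geq\abs b\bigl(\norm{\chi_2}-\tfrac12\norm{\chi_1}\bigr)
    \geq\tfrac12\abs b\norm{\chi_2}.
  \]
  So in all cases $\abs b\norm{\chi_2}\leq2\norm\chi$, and then
  $\abs a\norm{\chi_1}\leq3\norm\chi$ by the triangle inequality.
  Finally
  \[
    \abs{\omega(\chi)}\leq\abs a\norm{\chi_1}\tau(\chi_1)
    +\abs b\norm{\chi_2}\tau(\chi_2)\leq7H\norm\chi .\qedhere
  \]
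\end{proof}

\end{document}
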